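\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathbf e}
\newcommand{\lk}{\ell k}

\title{Abelian Link Invariants\\ from Smooth Deligne--Beilinson Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the formulae of Guadagnini and Thuillier for the Abelian Chern--Simons link invariants in $S^3$, $S^1\times S^2$ and $S^1\times\Sigma_g$. Each framed knot is represented by a smooth Deligne--Beilinson class pulled back from the 2-sphere. One local formula for this class, together with the translation invariance of the functional integral, determines the normalized observables in any closed oriented 3-manifold.
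\end{abstract}

\section{Introduction}\label{sec1}

Chern--Simons field theory produces topological invariants of 3-manifolds and of the framed links they contain \cite{Sc,Po,Wi}. For the group $U(1)$, the gauge orbits form a Deligne--Beilinson (DB) cohomology group, on which the action is a quadratic function. Guadagnini and Thuillier \cite{GT} used this structure to compute the Wilson line expectation values in $S^3$, $S^1\times S^2$ and $S^1\times\Sigma_g$. At level $k$, the expectation value vanishes unless the homology class of the link is divisible by $2k$, and is otherwise a phase given by a self-linking number.

In \cite{GT} a link is represented by a distributional class, and products of such classes are fixed by a convention. Colour periodicity, isotopy invariance and satellite relations are established first, so that the link can be replaced by one which bounds a Seifert surface. The functional integral is then split into a sum over bundles and evaluated with two changes of variable: a flat translation gives the vanishing, and a second translation completes the square. The extensions to manifolds with torsion and to $U(1)^n$ \cite{Th,GT14,TT} keep the distributional classes and the splitting. The shortest account known to us is Ikeda's review of the case of the 3-torus \cite[Section~2.4]{Ik}, where the two translations are made without splitting the integral. That account is a formal sketch. It arrives at the square of a distributional class divided by $2k$, and notes that the division needs more care and that the self-linking is ambiguous. These points are then treated in a lattice theory.

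We keep the two translations, unsplit as in \cite{Ik}, and replace the apparatus that supports them by a single lemma. A framed knot defines a map to $S^2$ by Pontryagin's construction \cite{Mi}, and we represent the knot by the pull-back of the Dirac monopole. This class is smooth, and it has trivial holonomy along every parallel of the knot, because the map is constant there. As a result, each product that we need is the average of a constant. No products of distributions, sums over bundles, satellites or embedded Seifert surfaces occur. Of the two hypotheses made on the measure in \cite{GT}, only translation invariance is used, and all closed oriented 3-manifolds are treated at once.

The tools themselves are classical. Smeared loops are standard in rigorous work on the Chern--Simons integral \cite{AS,Ha}. The self-linking integral below is a form of Whitehead's formula for the Hopf invariant \cite{Wh,BT}. Pontryagin's construction has been related to the framing of Abelian Wilson loops, in the different setting of cohomotopy, by Sati and Schreiber \cite{SS}.

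Section~\ref{sec2} states the facts on DB cohomology that we quote. Section~\ref{sec3} contains the lemma and its consequences. The expectation values are defined in Section~\ref{sec4} and computed in Section~\ref{sec5}. Section~\ref{sec6}, which is not needed for the proof, shows that the hypothesis on the functional integral can be satisfied. We conclude in Section~\ref{sec7}.

\section{Deligne--Beilinson cohomology}\label{sec2}

All maps, forms and chains are smooth, and chains have integer coefficients. Throughout, $M$ is a closed oriented 3-manifold and $\e(x)=\exp\{2i\pi x\}$. The statements of this section can be found in \cite[Section~1]{CS}; see also \cite{SiSu}.

\subsection{General properties}

For a manifold $X$, an element $\xi\in H^q_D(X,\Z)$ is a homomorphism $z\mapsto\int_z\xi$ from $q$-cycles to $\R/\Z$ for which there is a $(q+1)$-form $F_\xi$, the curvature, such that $\int_{\partial b}\xi=\int_bF_\xi$ mod $\Z$ for every $(q+1)$-chain $b$. A $q$-form $\alpha$ defines by integration a class $[\alpha]$ with curvature $d\alpha$. The \emph{flat} classes, those with zero curvature, are the homomorphisms $H_q(X,\Z)\to\R/\Z$. There is a natural exact sequence
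\begin{equation}\label{seq}
\Omega^q(X)\xrightarrow{\ [\,\cdot\,]\ }H^q_D(X,\Z)\xrightarrow{\ c\ }H^{q+1}(X,\Z)\longrightarrow0,
\end{equation}
and $F_\xi$ represents $c(\xi)$ in de Rham cohomology. In particular $H^1_D$ of a point is zero, so the pull-back of a class of degree one by a constant map vanishes.

\subsection{The product}

The product $*:H^1_D(X,\Z)\times H^1_D(X,\Z)\to H^3_D(X,\Z)$ is $\Z$-bilinear and commutative, commutes with pull-backs, and satisfies
\begin{equation}\label{prod}
[\alpha]*B=[\alpha\wedge F_B].
\end{equation}
On $H^1_D(M,\Z)$ it gives the symmetric pairing
\[
(A,B)=\int_MA*B\in\R/\Z .
\]

\section{Linking and self-linking}\label{sec3}

\subsection{The class of a framed knot}

An oriented framed knot $C\subset M$ is given by an orientation preserving embedding $h:S^1\times D^2\to M$, where $D^2$ is the closed unit disc in $\mathbb C$. We call the image of $h$ the tube of $C$ and denote its interior by $V$. The tube is filled by the \emph{parallels} $C^z=h(S^1\times\{z\})$. The knot is $C=C^0$ and its framing is $C_f=C^1$.

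Fix a class $u\in H^1_D(S^2,\Z)$ with $\int_{S^2}F_u=1$. Fix also a map $\phi:D^2\to S^2$ which sends $\{|z|\ge1/2\}$ to the south pole $s$, sends $0$ and no other point to the north pole, and is an orientation preserving local diffeomorphism at $0$. This map has degree one, so $\rho=\phi^*F_u$ satisfies $\int_{D^2}\rho=1$.

\begin{definition}
Let $p:M\to S^2$ be equal to $\phi(z)$ on $C^z$ and to $s$ outside the tube. The class of the framed knot $C$ is $\eta_C=p^*u\in H^1_D(M,\Z)$.
\end{definition}

Since $C$ is the preimage of a regular value of $p$, the class $c(\eta_C)$ is Poincar\'e dual to $C$. The next lemma says that pairing with $\eta_C$ averages the holonomy over the parallels. It is a smooth counterpart of the duality between cycles and distributional classes \cite{HLZ,BGST}.

\begin{lemma}\label{lem}
Let $A\in H^1_D(M,\Z)$, and write $A|_V=[a]$, as is possible because $H^2(V,\Z)=0$. Then
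\begin{equation}\label{avg}
(A,\eta_C)=\int_{D^2}\Bigl(\oint_{C^z}a\Bigr)\rho(z)\mod\Z .
\end{equation}
\end{lemma}

\begin{proof}
Consider $\xi=\mathrm{pr}_1^*A*\mathrm{pr}_2^*u$ on $M\times S^2$. By naturality, its integral over the graph $\Gamma$ of $p$ is $(A,\eta_C)$, and its integral over $\Gamma_0=M\times\{s\}$ is zero. The two graphs coincide outside a compact subset of $V$. Hence, for a fine triangulation of $M$, the cycle $\Gamma-\Gamma_0$ lies in $V\times S^2$, where $\xi=[a\wedge F_u]$ by \eqref{prod}. Therefore
\[
(A,\eta_C)=\int_{\Gamma-\Gamma_0}a\wedge F_u=\int_Va\wedge p^*F_u\mod\Z,
\]
and Fubini's theorem gives \eqref{avg}.
\end{proof}

\subsection{Linking number}

Let $C_1,\dots,C_N$ be oriented framed knots with disjoint tubes, and let $p_1,\dots,p_N$ be their maps to $S^2$. A coloured link is a cycle $L=\sum_jq_jC_j$ with charges $q_j\in\Z$. We denote its homology class by $[L]$ and put
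\[
L_f=\sum_jq_jC_{jf},\qquad \eta_L=\sum_jq_j\eta_{C_j}.
\]
If $[L]=0$, then $L_f=\partial\Sigma$ for a 2-chain $\Sigma$, which we take transverse to the knots $C_j$. The self-linking number $\lk(L,L_f)$ is the intersection number $L\cdot\Sigma$. It does not depend on $\Sigma$, because $L$ has zero intersection with every 2-cycle.

\begin{proposition}\label{prop}
\mbox{}
\begin{itemize}
\item[\rm(a)] If $\tau\in H^1_D(M,\Z)$ is flat, then $(\tau,\eta_L)=\int_L\tau$.
\item[\rm(b)] $(\eta_{C_i},\eta_{C_j})=0$ for all $i$ and $j$, including $i=j$.
\item[\rm(c)] If $[L]=0$, then $\eta_L=[\alpha]$ for a 1-form $\alpha$, and $\int_M\alpha\wedge d\alpha=\lk(L,L_f)$ as real numbers.
\end{itemize}
\end{proposition}

\begin{proof}
(a) For $A=\tau$ the form $a$ in \eqref{avg} is closed, so $\oint_{C^z}a$ does not depend on $z$.

(b) The map $p_i$ is constant on every parallel $C_j^z$, so
\begin{equation}\label{triv}
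\int_{C_j^z}\eta_{C_i}=0\in\R/\Z .
\end{equation}
For $A=\eta_{C_i}$ and $C=C_j$, the period in \eqref{avg} is thus an integer. It is continuous in $z$, hence constant, and its average is an integer.

(c) We have $c(\eta_L)=0$, so \eqref{seq} gives $\eta_L=[\alpha]$, with $d\alpha=\sum_jq_j\,p_j^*F_u$. By \eqref{triv}, the period $\oint_{C_j^z}\alpha$ is again a constant integer, which we may evaluate at $z=1$. The theorems of Fubini and Stokes give
\[
\int_M\alpha\wedge d\alpha=\sum_jq_j\int_{D^2}\Bigl(\oint_{C_j^z}\alpha\Bigr)\rho(z)=\oint_{L_f}\alpha=\sum_jq_j\int_\Sigma p_j^*F_u .
\]
Since $p_j$ sends $\partial\Sigma$ to $s$, the last integral is the degree of $p_j$ on $\Sigma$. Counting the preimages of the north pole shows that this degree is $C_j\cdot\Sigma$.
\end{proof}

\section{Abelian Chern--Simons field theory}\label{sec4}

\subsection{The functional integral}

Fix an integer $k\neq0$. The expectation value of a function $X$ of the field is formally
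\[
\langle X\rangle_k=\frac{\int DA\;\e\bigl(k(A,A)\bigr)X(A)}{\int DA\;\e\bigl(k(A,A)\bigr)} .
\]
The theorems of \cite{GT} assume that the integration space is fibred over $H^2(M,\Z)$ (property M1), that $DA$ is translation invariant (property M2), and that the denominator is not zero. We drop the first assumption, and retain only the following part of the other two. For $B\in H^1_D(M,\Z)$ put $W_B(A)=\e\bigl((A,B)\bigr)$, and let $\mathcal A$ be the complex linear span of these functions on $H^1_D(M,\Z)$.

\begin{definition}\label{def}
A \emph{Chern--Simons expectation} is a linear form $\langle\,\cdot\,\rangle_k$ on $\mathcal A$ such that $\langle1\rangle_k=1$ and
\begin{equation}\label{cm}
\langle X(A)\rangle_k=\bigl\langle X(A+\omega)\,\e\bigl(2k(A,\omega)+k(\omega,\omega)\bigr)\bigr\rangle_k
\end{equation}
for all $X\in\mathcal A$ and $\omega\in H^1_D(M,\Z)$.
\end{definition}

Equation \eqref{cm} expresses the change of variable $A\to A+\omega$. It is the Cameron--Martin formula of \cite[Section~4.3]{GT}, restricted to smooth $\omega$. For $X=W_B$ it reads
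\begin{equation}\label{ward}
\langle W_B\rangle_k=\e\bigl((\omega,B)+k(\omega,\omega)\bigr)\,\langle W_{B+2k\omega}\rangle_k .
\end{equation}

\subsection{Observables}

The Wilson line of a link is $W(L)=\e\bigl(\int_LA\bigr)$. As in \cite[Sections~2.3 and~3.2]{GT}, its expectation value is understood through a smoothing which follows the framing. Let $\eta_L^\varepsilon$ be the class of $L$ built from the thinner tubes $h_j(t,\varepsilon z)$. By \eqref{avg}, $W_{\eta_L^\varepsilon}(A)$ tends to $\e\bigl(\int_LA\bigr)$ for every $A$ as $\varepsilon\to0$.

\begin{definition}
The expectation value of the oriented coloured framed link $L$ is
\[
\langle W(L)\rangle_k=\lim_{\varepsilon\to0}\langle W_{\eta_L^\varepsilon}\rangle_k .
\]
\end{definition}

We shall find the same value for all small $\varepsilon$, so the limit exists. From now on $\varepsilon$ is fixed, small enough for the tubes under consideration to be disjoint, and is omitted from the notation.

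\section{Values of the observables}\label{sec5}

\subsection{Closed oriented 3-manifolds}

A \emph{reduction} of $L$ is a link $L'$ with $[L']=0$ which is obtained from $L$ by adjoining framed components of charge zero, if needed, and then changing the charges by multiples of $2k$. A reduction exists exactly when $[L]\in2kH_1(M,\Z)$, because one can always adjoin disjoint knots that generate $H_1(M,\Z)$.

\begin{theorem}\label{thm}
Let $\langle\,\cdot\,\rangle_k$ be a Chern--Simons expectation on $M$, and let $L\subset M$ be an oriented coloured framed link.
\begin{itemize}
\item If $[L]\notin2kH_1(M,\Z)$, then $\langle W(L)\rangle_k=0$.
\item If $[L]\in2kH_1(M,\Z)$, then for every reduction $L'$ of $L$
\begin{equation}\label{main}
\langle W(L)\rangle_k=\exp\Bigl\{-\frac{2i\pi}{4k}\,\lk(L',L'_f)\Bigr\}.
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
In the first case, some homomorphism $\tau$ from the finite group $H_1(M,\Z)/2kH_1(M,\Z)$ to $\R/\Z$ is nonzero on $[L]$. It is a flat class with $2k\tau=0$. Take $\omega=\tau$ in \eqref{ward}. The choice $B=0$ gives $k(\tau,\tau)=0$. By Proposition~\ref{prop}(a), the choice $B=\eta_L$ then gives
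\[
\langle W_{\eta_L}\rangle_k=\e\Bigl(\int_L\tau\Bigr)\langle W_{\eta_L}\rangle_k ,
\]
so $\langle W_{\eta_L}\rangle_k=0$.

In the second case, write $L=L'+2kK$, where $K$ is carried by the same knots as $L'$. Let $\eta_{L'}=[\alpha]$ as in Proposition~\ref{prop}(c). The class $\theta=\eta_K+[\alpha/2k]$ satisfies $2k\theta=\eta_L$, so \eqref{ward} with $B=\eta_L$ and $\omega=-\theta$ gives $\langle W_{\eta_L}\rangle_k=\e\bigl(-k(\theta,\theta)\bigr)$. By bilinearity and \eqref{prod},
\[
k(\theta,\theta)=k(\eta_K,\eta_K)+(\eta_K,\eta_{L'})+\frac1{4k}\int_M\alpha\wedge d\alpha\mod\Z .
\]
The first two terms vanish by Proposition~\ref{prop}(b), and the third is $\lk(L',L'_f)/4k$ by Proposition~\ref{prop}(c).
\end{proof}

\subsection{The manifolds $S^3$, $S^1\times S^2$ and $S^1\times\Sigma_g$}

In $S^3$ every link is its own reduction, and \eqref{main} becomes
\[
\langle W(L)\rangle_k=\exp\Bigl\{-\frac{2i\pi}{4k}\sum_{i,j}q_i\,\mathbb L_{ij}\,q_j\Bigr\},
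\]
where $\mathbb L_{ij}=\lk(C_i,C_j)$ for $i\ne j$ and $\mathbb L_{jj}=\lk(C_j,C_{jf})$. This is the theorem of \cite[Section~5]{GT}.

Now let $M=S^1\times\Sigma_g$ with $g\ge0$, so that $S^1\times S^2$ is included. Let $N_0(L),\dots,N_{2g}(L)$ be the intersection numbers of $L$ with a basis of $H_2(M,\Z)$. By Poincar\'e duality they are the coordinates of $[L]$ in $H_1(M,\Z)\cong\Z^{2g+1}$. Thus $\langle W(L)\rangle_k=0$ if some $N_j(L)\not\equiv0$ mod $2k$, and \eqref{main} holds otherwise. These are the theorems of \cite[Sections~6 and~7]{GT}. The integral written there as $\int\eta_L\wedge d\eta_L$ is the framed self-linking number, taken after the charges have been changed mod $2k$ to make the link homologically trivial; it is our $\lk(L',L'_f)$.

\begin{remark}
The reduction used in \cite[Section~6.3]{GT} only changes the charge of an existing component, which does not always suffice. For a knot of charge $1$ winding $2k$ times around $S^1\times S^2$, such a change gives $N_0=2k(1+2kn)\neq0$. Adjoining components of charge zero covers this case.
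\end{remark}

\begin{remark}
The proof of Theorem~\ref{thm} uses the classes of links only through their additivity and Proposition~\ref{prop}. It therefore reads the same in the formalism of unsmoothed Wilson lines and distributional translations, in which most of \cite{GT} is written. There (a) is the defining property of $\eta_L$ and (b) is the convention for the product. Statement (c) is the framing prescription, with $\alpha$ the current of any 2-chain bounded by $L$.
\end{remark}

\section{Existence of the expectation}\label{sec6}

Because only smooth classes are involved, the consistency of Definition~\ref{def} can be checked directly. The construction imitates Weil's Fourier transform of a character of second degree \cite{We}.

\begin{proposition}\label{exist}
A Chern--Simons expectation on $M$ exists if and only if $k(\tau,\tau)=0$ for every $\tau\in H^1_D(M,\Z)$ with $2k\tau=0$. This holds for all $k\ne0$ when $H_1(M,\Z)$ is torsion-free.
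\end{proposition}

\begin{proof}
Necessity is \eqref{ward} with $B=0$ and $\omega=\tau$. For the converse, note first that $W_B=1$ implies $B=0$. Indeed, pairing $B$ with all the classes $[\alpha]$ gives $F_B=0$, and Proposition~\ref{prop}(a) then shows that $B$ vanishes on $H_1(M,\Z)$. The $W_B$ are thus distinct characters of $H^1_D(M,\Z)$, hence linearly independent. Define
\[
\langle W_B\rangle_k=\begin{cases}\e\bigl(-k(\theta,\theta)\bigr)&\text{if }B=2k\theta,\\ 0&\text{if }B\notin2kH^1_D(M,\Z).\end{cases}
\]
Replacing $\theta$ by $\theta+\tau$ with $2k\tau=0$ changes $k(\theta,\theta)$ by $k(\tau,\tau)=0$, so this is well defined. If $B$ is not divisible by $2k$, both sides of \eqref{ward} vanish. If $B=2k\theta$, equation \eqref{ward} follows from
\[
-k(\theta,\theta)=(\omega,2k\theta)+k(\omega,\omega)-k(\theta+\omega,\theta+\omega).
\]

Finally, suppose that $H^2(M,\Z)\cong H_1(M,\Z)$ is torsion-free and that $2k\tau=0$. Then $F_\tau=0$ and $c(\tau)=0$. So $\tau=[\beta]$ for some 1-form $\beta$, and $(\tau,\tau)=\int_M\beta\wedge F_\tau=0$.
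\end{proof}

\section{Conclusions}\label{sec7}

The three theorems of \cite{GT} are special cases of Theorem~\ref{thm}, whose proof rests on the local formula \eqref{avg} and the translation identity \eqref{ward}. The vanishing of the product of two link classes, which is a convention for distributional classes, is here a consequence of the definition. Colour periodicity and ambient isotopy invariance are no longer prerequisites, and can be read off from the result.

We have not constructed a measure on the space of fields. Proposition~\ref{exist} provides a linear form with the only property of the functional integral that the computation uses, and it does so for all the manifolds considered in \cite{GT}. When there is torsion, a normalized expectation may fail to exist. The unnormalized observables of \cite{GT14}, which remain meaningful in that case, lie outside the scope of this article.

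\begin{thebibliography}{99}
\small

\bibitem{Sc} Schwarz A.S., The partition function of degenerate quadratic functional and Ray--Singer invariants, \emph{Lett. Math. Phys.} \textbf{2} (1978), 247--252.

\bibitem{Po} Polyakov A.M., Fermi--Bose transmutations induced by gauge fields, \emph{Modern Phys. Lett. A} \textbf{3} (1988), 325--328.

\bibitem{Wi} Witten E., Quantum field theory and the Jones polynomial, \emph{Comm. Math. Phys.} \textbf{121} (1989), 351--399.

\bibitem{GT} Guadagnini E., Thuillier F., Deligne--Beilinson cohomology and Abelian link invariants, \emph{SIGMA} \textbf{4} (2008), 078, arXiv:0801.1445.

\bibitem{Th} Thuillier F., Deligne--Beilinson cohomology and abelian link invariants: torsion case, arXiv:0901.2485.

\bibitem{GT14} Guadagnini E., Thuillier F., Path-integral invariants in abelian Chern--Simons theory, \emph{Nuclear Phys. B} \textbf{882} (2014), 450--484, arXiv:1402.3140.

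\bibitem{TT} Tagaris M., Thuillier F., Observables in $\mathrm U(1)^n$ Chern--Simons theory, arXiv:2603.08632.

\bibitem{Ik} Ikeda Y., A lattice $U(1)$ Chern--Simons theory via lattice Deligne--Beilinson cohomology, arXiv:2601.15939.

\bibitem{Mi} Milnor J., \emph{Topology from the differentiable viewpoint}, University Press of Virginia, 1965, Section~7.

\bibitem{AS} Albeverio S., Sch\"afer J., Abelian Chern--Simons theory and linking numbers via oscillatory integrals, \emph{J. Math. Phys.} \textbf{36} (1995), 2157--2169.

\bibitem{Ha} Hahn A., The Wilson loop observables of Chern--Simons theory on $\R^3$ in axial gauge, \emph{Comm. Math. Phys.} \textbf{248} (2004), 467--499.

\bibitem{Wh} Whitehead J.H.C., An expression of Hopf's invariant as an integral, \emph{Proc. Nat. Acad. Sci. USA} \textbf{33} (1947), 117--123.

\bibitem{BT} Bott R., Tu L.W., \emph{Differential forms in algebraic topology}, Springer, 1982.

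\bibitem{SS} Sati H., Schreiber U., Renormalization of Chern--Simons Wilson loops via flux quantization in cohomotopy, arXiv:2509.25336.

\bibitem{CS} Cheeger J., Simons J., Differential characters and geometric invariants, in Geometry and Topology, \emph{Lecture Notes in Math.}, Vol.~1167, Springer, 1985, 50--80.

\bibitem{SiSu} Simons J., Sullivan D., Axiomatic characterization of ordinary differential cohomology, \emph{J. Topol.} \textbf{1} (2008), 45--56, math/0701077.

\bibitem{HLZ} Harvey F.R., Lawson H.B., Zweck J., The de Rham--Federer theory of differential characters and character duality, \emph{Amer. J. Math.} \textbf{125} (2003), 791--847, math/0512251.

\bibitem{BGST} Bauer M., Girardi G., Stora R., Thuillier F., A class of topological actions, \emph{J. High Energy Phys.} (2005), no.~8, 027.

\bibitem{We} Weil A., Sur certains groupes d'op\'erateurs unitaires, \emph{Acta Math.} \textbf{111} (1964), 143--211.

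\end{thebibliography}
\end{document}
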